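\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Wbar}{\overline{\mathcal{W}}}
\newcommand{\Wstar}{\overline{\mathcal{W}}^{*}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Assignment Flows and Integral Labelings:\\ An Elementary Convergence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
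The assignment flow is a system of coupled replicator equations that labels data on the vertices of a graph. Zern, Zeilmann and Schn\"orr proved that its $S$-parametrization converges from every starting point if the weight matrix is symmetrizable. They also proved that almost no starting point leads to a nonintegral limit if the weights are nonnegative with positive diagonal. Their argument uses the spectrum of the Jacobian, a decomposition of the set of equilibria and center-stable manifolds.

This paper proves both statements by two short computations. Convergence follows from a single Lyapunov inequality, which condenses the classical entropy method. Nonintegral limits are excluded by Liouville's formula: in suitable coordinates they force volume to grow exponentially, whereas bounded speed permits only polynomial growth. The same argument yields integral labelings for almost all input data, without the previous assumption that the weight matrix is invertible.
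\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem and Motivation}

Suppose that each vertex $i\in I$ of a graph carries a data point, and that one label $j\in J$ has to be selected per vertex. The selection should fit the data and be coherent across edges. The \emph{assignment flow} of {\AA}str\"om, Petra, Schmitzer and Schn\"orr~\cite{APSS} relaxes each decision to a probability vector and lets these vectors evolve jointly. It produces a labeling if all of them tend to unit vectors.

That this happens for generic data was conjectured in~\cite{APSS}. Under conditions on the weights, it is the main result of Zern, Zeilmann and Schn\"orr~\cite{ZZS}. The difficulty is that equilibria may be degenerate, may form continua and may lie on the boundary of the state space. We show that the result can be proved without examining the set of equilibria.

\subsection{Assignment Flow}

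Let $m=|I|$ and $n=|J|$. The \emph{assignment manifold} $\mc{W}$ consists of the row-stochastic $m\times n$ matrices with positive entries. Its closure is $\Wbar$, and $\Wstar=\Wbar\cap\{0,1\}^{m\times n}$ is the set of \emph{integral assignments}. For $S\in\Wbar$ and $X\in\R^{m\times n}$ with rows $S_i$ and $X_i$, the replicator operator and the row-wise softmax map $\sigma\colon\R^{m\times n}\to\mc{W}$ are given by
\begin{equation}
(R_S X)_{ij}=S_{ij}\big(X_{ij}-\la S_i,X_i\ra\big),
\qquad
\sigma(X)_{ij}=\frac{e^{X_{ij}}}{\sum_{l\in J}e^{X_{il}}}.
\end{equation}
The map $\sigma$ is written $\exp_{\eins_{\mc{W}}}$ in~\cite{ZZS}. Its differential is $\D\sigma(X)=R_{\sigma(X)}$.

The data enter through a matrix $D\in\R^{m\times n}$ of distances to the labels, and the graph through a weight matrix $\Omega=(\omega_{ik})\in\R^{m\times m}$. The assignment flow is
\begin{equation}\label{eq:AF}
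\dot W=R_W\,\sigma\big(\Omega(\log W-D)\big),\qquad W(0)=\sigma(0).
\end{equation}
It is governed by the \emph{$S$-flow}~\cite{SS}
\begin{equation}\label{eq:S}
\dot S=R_S(\Omega S),\qquad S(0)=S_0\in\mc{W},
\end{equation}
started at $S_0=\sigma(-\Omega D)$; see Proposition~\ref{prop:rep}(c).

\subsection{Objectives}

Two conditions on the weights are relevant:
\begin{gather}
\Omega=\Diag(w)^{-1}\widehat\Omega
\quad\text{with}\quad w\in\R^m_{>0},\quad \widehat\Omega^\top=\widehat\Omega,
\label{eq:sym}\\
\omega_{ii}>0\quad\text{for all } i\in I.
\label{eq:diag}
\end{gather}
Our goal is an elementary proof of the main result of~\cite{ZZS}, which has three parts (Theorem~1, Theorem~2 and Corollary~2 in Section~2.3.2 there).
\begin{enumerate}[(i)]
\item Under~\eqref{eq:sym}, the $S$-flow converges to an equilibrium for every $S_0\in\mc{W}$.
\item If $\Omega$ is nonnegative and satisfies~\eqref{eq:diag}, then only a null set of points $S_0\in\mc{W}$ leads to a nonintegral limit.
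\item Under all these hypotheses, the $S$-flow converges to an integral assignment for almost every $S_0$. If $\Omega$ is also invertible, it does so for almost every $D$.
\end{enumerate}
These statements are contained in Theorem~\ref{thm:conv}, Theorem~\ref{thm:null} and Corollary~\ref{cor:main} below, which require neither nonnegativity nor invertibility of $\Omega$. The further results of~\cite{ZZS} on local stability, the linear assignment flow and discretization are not our subject.

\subsection{Related Work}

For a single replicator equation with symmetric payoffs, convergence of every orbit goes back to Akin and Hofbauer~\cite{AH} and Losert and Akin~\cite{LA}; see also~\cite{HS}. The method is to follow the relative entropy with respect to an accumulation point. The proof of (i) in~\cite{ZZS} adapts~\cite{LA}, and Panageas and Piliouras~\cite{PP} use local entropy functions for coordination and congestion games. Our proof of (i) belongs to this family. The idea of controlling the boundary terms by the growth of the mean payoff is also classical and, as far as we recall, appears in~\cite{AH,HS}. We only compress these ideas into one inequality. Alternatively, (i) can be deduced from the theorem of {\L}ojasiewicz on analytic gradient flows~\cite{Loj} by passing to the variables $\sqrt{S_{ij}}$. This shifts the work to a much deeper result.

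The usual route to statements like (ii) is to find an unstable eigenvalue and then apply a center-stable manifold theorem and a countable covering~\cite{PP,ZZS}. We use volume instead. Eshel and Akin~\cite{EA} showed that replicator dynamics without self-interaction preserve volume in logarithmic coordinates. This rules out asymptotically stable mixed equilibria; see~\cite{HS,BP,Flokas} for divergence computations and extensions. The closest precedent for our argument is due to Cheung and Piliouras~\cite{CP}. They compare exponential and polynomial volume growth for discrete-time multiplicative weights updates, and conclude that a dense set of orbits leaves certain regions. Lemma~\ref{lem:volume} is a continuous-time, almost-everywhere form of their comparison. What we add is that, by formula~\eqref{eq:div}, it handles all nonintegral limits of the $S$-flow at once, including those on the boundary, and that it applies directly in the space of data.

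Later work on assignment flows~\cite{Boll,FS} refers to~\cite{ZZS} for convergence to integral assignments. We are not aware of an earlier proof that avoids invariant manifolds.

\subsection{Organization}

Section~\ref{sec:main} contains the complete proof. Section~\ref{sec:discussion} gives an example with singular weights and compares the proof with the original one. Section~\ref{sec:conclusion} concludes. Liouville's formula, the only tool needed beyond calculus and basic facts on ODEs and Lebesgue measure, is stated in Appendix~\ref{sec:app}.

\subsection{Basic Notation}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the Euclidean inner product and norm, $\eins_n$ for the vector of ones and $I_m$ for the identity matrix. Logarithms of matrices are taken entrywise. Lebesgue measure is denoted by $\vol$. Null sets in $\mc{W}$ refer to Lebesgue measure on its affine hull. Accumulation points of an orbit always refer to $t\to\infty$.

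\section{Properties of the Assignment Flow}\label{sec:main}

\subsection{Representation of the Assignment Flow}

We lift the $S$-flow to $\R^{m\times n}$ in two ways:
\begin{equation}
\dot X=\Omega\,\sigma(X)\qquad\text{and}\qquad \dot X=\sigma(\Omega X).
\end{equation}
Both are variants of the tangent space parametrization of~\cite{ZSPS}. The first is suited to statements about $S_0$ and the second to statements about $D$. They are the cases $B=I_m$ and $A=I_m$ of the following proposition. Part (c) is known~\cite{SS,ZZS}.

\begin{proposition}[lifted flow]\label{prop:rep}
Let $\Omega=BA$ with $A,B\in\R^{m\times m}$, and consider the smooth bounded vector field $H(X)=A\,\sigma(BX)$ on $\R^{m\times n}$.
\begin{enumerate}[(a)]
\item If $\dot X=H(X)$, then $S=\sigma(BX)$ solves $\dot S=R_S(\Omega S)$. In particular, the solution of~\eqref{eq:S} exists and stays in $\mc{W}$ for all $t$.
\item With $S=\sigma(BX)$, one has
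\begin{equation}\label{eq:div}
\Div H(X)=\delta(S):=\sum_{i\in I}\omega_{ii}\big(1-\|S_i\|^2\big).
\end{equation}
\item If $S$ solves~\eqref{eq:S} with $S_0=\sigma(-\Omega D)$, then $W(t)=\sigma\big(\int_0^t S(\tau)\,\D\tau\big)$ solves~\eqref{eq:AF}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The chain rule gives $\dot S=R_S(B\dot X)=R_S(BAS)$. Since $H$ is bounded, $X(t)$ exists for all $t$. For the last claim, take $B=I_m$ and $X(0)=\log S_0$.

(b) We have $H_{kj}=\sum_i A_{ki}S_{ij}$ and $\partial S_{ij}/\partial X_{kj}=B_{ik}S_{ij}(1-S_{ij})$. Hence
\[
\Div H=\sum_{i,j,k}B_{ik}A_{ki}\,S_{ij}(1-S_{ij})=\sum_i\omega_{ii}\big(1-\|S_i\|^2\big).
\]

(c) Take $A=I_m$ and $X(0)=-D$. Then $\dot X=S$, so $W=\sigma(X+D)$ and $\dot W=R_WS$. The matrices $\log W-D$ and $X$ differ by $u\eins_n^\top$ for some $u\in\R^m$. Since $\sigma$ ignores the summand $(\Omega u)\eins_n^\top$, we get $\sigma(\Omega(\log W-D))=\sigma(\Omega X)=S$.
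\end{proof}

\subsection{Convergence to Equilibria}

\begin{theorem}[convergence to equilibria]\label{thm:conv}
Assume~\eqref{eq:sym}. For every $S_0\in\mc{W}$, the solution of~\eqref{eq:S} converges to an equilibrium $S^*\in\Wbar$.
\end{theorem}

\begin{proof}
By~\eqref{eq:sym}, the map $X\mapsto\Omega X$ is self-adjoint for $\la X,Y\ra_w=\sum_{i,j}w_iX_{ij}Y_{ij}$. Set
\[
f(S)=\la S,\Omega S\ra_w,\qquad g_{ij}(S)=(\Omega S)_{ij}-\la S_i,(\Omega S)_i\ra,
\]
so that $\dot S_{ij}=S_{ij}\,g_{ij}(S)$. The rows of $\dot S$ sum to zero, and therefore
\begin{equation}\label{eq:df}
\frac{\D}{\D t}f(S)=2\la\dot S,\Omega S\ra_w=2\la\dot S,g(S)\ra_w
=2\sum_{i,j}w_iS_{ij}\,g_{ij}(S)^2\ge0.
\end{equation}
By compactness, $S(t_k)\to S^*\in\Wbar$ for some sequence $t_k\to\infty$. By~\eqref{eq:df}, $f(S(t))\le f(S^*)$ for all $t$. Consider the relative entropy
\begin{equation}\label{eq:K}
K(S)=\sum_{i,j\colon S^*_{ij}>0}w_iS^*_{ij}\log\frac{S^*_{ij}}{S_{ij}}
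\;\ge\;\sum_{i,j}w_i\Big(\sqrt{S_{ij}}-\sqrt{S^*_{ij}}\Big)^2 .
\end{equation}
The inequality follows from $-\log u\ge2(1-\sqrt u)$ with $u=S_{ij}/S^*_{ij}$, because the rows of $S$ and $S^*$ sum to one. Using these row sums again, together with self-adjointness, we obtain
\begin{equation}\label{eq:dK}
\begin{split}
\frac{\D}{\D t}K(S)=-\la S^*,g(S)\ra_w&=f(S)-\la S^*,\Omega S\ra_w\\
&\le f(S^*)-\la S,\Omega S^*\ra_w=-\la S,g(S^*)\ra_w .
\end{split}
\end{equation}

Choose $c>0$ such that $c\,|g_{ij}(S^*)|\ge1$ whenever $g_{ij}(S^*)\ne0$, and put
\[
V(t)=K(S(t))+c\big(f(S^*)-f(S(t))\big)\;\ge\;K(S(t))\;\ge\;0.
\]
Then \eqref{eq:df} and~\eqref{eq:dK} give
\begin{equation}\label{eq:dV}
\dot V\le-\sum_{i,j}w_iS_{ij}\,\big[\,g_{ij}(S^*)+2c\,g_{ij}(S)^2\,\big].
\end{equation}
Every bracket is nonnegative for $S$ near $S^*$. This is clear if $g_{ij}(S^*)=0$, and otherwise the bracket is positive at $S=S^*$. By~\eqref{eq:K}, there is thus an $\varepsilon>0$ such that $\dot V(t)\le0$ whenever $V(t)<\varepsilon$. So once $V$ is below $\varepsilon$, it stays there and is nonincreasing. Since $V(t_k)\to0$, it follows that $V(t)\to0$, and $S(t)\to S^*$ by~\eqref{eq:K}.

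Finally, $\dot S(t)\to R_{S^*}(\Omega S^*)$, and this limit vanishes because $S(t)$ is bounded.
\end{proof}

\subsection{Convergence to Integral Assignments}

A flow of bounded speed cannot expand a bounded set of positive volume at an exponential rate. The next lemma records this (cf.~\cite{CP}).

\begin{lemma}[volume growth]\label{lem:volume}
Let $H\colon\R^d\to[-M,M]^d$ be a smooth vector field with flow $\varphi_t$. The points $x\in\R^d$ with $\liminf_{t\to\infty}\Div H(\varphi_t(x))>0$ form a null set.
\end{lemma}

\begin{proof}
Each such point belongs to one of the compact sets
\[
C_k=\Big\{x\in[-k,k]^d\colon\int_0^t\Div H(\varphi_\tau(x))\,\D\tau\ge\frac tk-k\ \text{ for all }t\ge0\Big\},\qquad k=1,2,\dotsc
\]
The image $\varphi_t(C_k)$ lies in a cube of side length $2k+2Mt$. Liouville's formula~\eqref{eq:liouville} yields
\begin{equation}\label{eq:growth}
e^{t/k-k}\vol(C_k)\le\vol\big(\varphi_t(C_k)\big)\le(2k+2Mt)^d,\qquad t\ge0.
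\end{equation}
Letting $t\to\infty$ shows that $\vol(C_k)=0$.
\end{proof}

\begin{theorem}[nonintegral limits are exceptional]\label{thm:null}
Assume~\eqref{eq:diag}. Let $\mc{Z}$ be the set of all $S_0\in\mc{W}$ for which the solution of~\eqref{eq:S} has no accumulation point in $\Wstar$. This includes every $S_0$ that leads to a nonintegral limit. Then
\begin{enumerate}[(a)]
\item $\mc{Z}$ is a null set in $\mc{W}$;
\item $\{D\colon\sigma(-\Omega D)\in\mc{Z}\}$ is a null set in $\R^{m\times n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\delta$ in~\eqref{eq:div} is continuous on the compact set $\Wbar$ and positive outside $\Wstar$. Hence $\liminf_{t\to\infty}\delta(S(t))>0$ for all $S_0\in\mc{Z}$. By Proposition~\ref{prop:rep}(a),(b) and Lemma~\ref{lem:volume}, the set $\{X\colon\sigma(BX)\in\mc{Z}\}$ is null for every factorization $\Omega=BA$.

The choice $(A,B)=(I_m,\Omega)$ gives (b). The choice $(A,B)=(\Omega,I_m)$ shows that $\sigma^{-1}(\mc{Z})$ is null. The diffeomorphism $X\mapsto(\sigma(X),X\eins_n)$ from $\R^{m\times n}$ to $\mc{W}\times\R^m$ maps this set onto $\mc{Z}\times\R^m$, so (a) follows from Fubini's theorem.
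\end{proof}

\begin{corollary}[convergence to integral assignments]\label{cor:main}
Assume~\eqref{eq:sym} and~\eqref{eq:diag}. For almost every $S_0\in\mc{W}$, the $S$-flow converges to a point $S^*\in\Wstar$. For almost every $D\in\R^{m\times n}$, the same holds with $S_0=\sigma(-\Omega D)$, and the assignment flow~\eqref{eq:AF} converges to $S^*$ too.
\end{corollary}

\begin{proof}
The limit $S^*$ exists by Theorem~\ref{thm:conv}. It is integral outside the null sets of Theorem~\ref{thm:null}. If $S^*_{il}=1$ and $j\ne l$, then Proposition~\ref{prop:rep}(c) gives
\[
\frac{W_{ij}(t)}{W_{il}(t)}=\exp\int_0^t\big(S_{ij}(\tau)-S_{il}(\tau)\big)\,\D\tau\longrightarrow0,
\]
since the integrand tends to $-1$. Thus $W(t)\to S^*$.
\end{proof}

\section{Example and Discussion}\label{sec:discussion}

\subsection{Singular Weight Matrices}

Let $n\ge2$ and suppose that $u^\top\Omega=0$ for some $u\ne0$. Then all starting points $\sigma(-\Omega D)$ lie on the hypersurface $\sum_iu_i\log(S_{i1}/S_{i2})=0$ of $\mc{W}$. A statement about almost every $S_0$ says nothing about them, but Theorem~\ref{thm:null}(b) still applies. This situation occurs for standard weights.

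\begin{example}[uniform weights]
Consider an $N\times N$ image with uniform weights on $3\times3$ neighborhoods, truncated at the border. Then~\eqref{eq:sym} and~\eqref{eq:diag} hold with the Kronecker product $\widehat\Omega=T\otimes T$ and $w=\widehat\Omega\eins_m$. Here $T\in\R^{N\times N}$ has entries $T_{ab}=1$ for $|a-b|\le1$ and $T_{ab}=0$ otherwise. If $N\equiv2\pmod3$, then
\[
T\,(1,-1,0,\,1,-1,0,\,\dotsc,\,1,-1)^\top=0.
\]
So $\Omega$ is singular for $512\times512$ images, for instance. Corollary~\ref{cor:main} guarantees an integral labeling for almost every $D$ in this case as well.
\end{example}

\subsection{Comparison of the Proofs}

The proof of (i) in~\cite{ZZS} first invokes an invariance principle to show that accumulation points are equilibria. It then divides the labels at each vertex into three classes and corrects the entropy by the mass of one class, which needs an estimate of its own. In~\eqref{eq:dV}, the correction is a multiple of $f$, whose derivative is already known. No prior information on $S^*$ is used.

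The larger saving concerns (ii). The proof in~\cite{ZZS} computes the Jacobian and finds an unstable tangent direction at each nonintegral equilibrium. It decomposes the equilibria by support and by the dimensions of their spectral subspaces, and exhausts each piece by compact sets. It then applies Fenichel's invariant manifold theorem~\cite{Fen} to each of these sets and intersects the resulting manifolds with $\mc{W}$. Identity~\eqref{eq:div} and inequality~\eqref{eq:growth} replace all of these steps. The quantity $\delta(S^*)$ does occur in~\cite[Appendix~A.2]{ZZS}, as a trace whose positivity produces the unstable eigenvalue. The simplification comes from reading it as a divergence along the whole orbit.

\section{Conclusion}\label{sec:conclusion}

Each condition on the weights accounts for one computation. Symmetry gives the Lyapunov inequality~\eqref{eq:dV}, so every orbit of the $S$-flow converges. A positive diagonal makes the divergence~\eqref{eq:div} positive away from the labelings, so almost every limit is a labeling. Since the second computation is also valid in the space of distance matrices, the assignment flow returns a labeling for almost all data, whatever the rank of $\Omega$.

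\appendix
\section{A Volume Formula for Dynamical Systems}\label{sec:app}

We use the following textbook fact; see, e.g.,~\cite{Teschl}. Let $H\colon\R^d\to\R^d$ be smooth and bounded. Then the flow $\varphi_t$ of $\dot x=H(x)$ is a diffeomorphism of $\R^d$ for every $t\in\R$, and every compact set $C\subset\R^d$ satisfies
\begin{equation}\label{eq:liouville}
\vol\big(\varphi_t(C)\big)=\int_C\exp\Big(\int_0^t\Div H(\varphi_\tau(x))\,\D\tau\Big)\,\D x.
\end{equation}
This is the change of variables formula combined with $\frac{\D}{\D t}\det\D\varphi_t=(\Div H\circ\varphi_t)\det\D\varphi_t$.

\begin{thebibliography}{99}

\bibitem{AH} Akin, E., Hofbauer, J.: Recurrence of the unfit. Math. Biosci. \textbf{61}(1), 51--62 (1982)

\bibitem{APSS} {\AA}str\"om, F., Petra, S., Schmitzer, B., Schn\"orr, C.: Image labeling by assignment. J. Math. Imaging Vision \textbf{58}(2), 211--238 (2017)

\bibitem{Boll} Boll, B., Cassel, J., Albers, P., Petra, S., Schn\"orr, C.: A geometric embedding approach to multiple games and multiple populations. arXiv:2401.05918 (2024)

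\bibitem{BP} Boone, V., Piliouras, G.: From Darwin to Poincar\'e and von Neumann: recurrence and cycles in evolutionary and algorithmic game theory. arXiv:1910.01334 (2019)

\bibitem{CP} Cheung, Y.K., Piliouras, G.: Chaos, extremism and optimism: volume analysis of learning in games. arXiv:2005.13996 (2020)

\bibitem{EA} Eshel, I., Akin, E.: Coevolutionary instability of mixed Nash solutions. J. Math. Biol. \textbf{18}, 123--133 (1983)

\bibitem{Fen} Fenichel, N.: Geometric singular perturbation theory for ordinary differential equations. J. Differential Equations \textbf{31}(1), 53--98 (1979)

\bibitem{Flokas} Flokas, L., Vlatakis-Gkaragkounis, E.V., Lianeas, T., Mertikopoulos, P., Piliouras, G.: No-regret learning and mixed Nash equilibria: they do not mix. arXiv:2010.09514 (2020)

\bibitem{FS} Fr\"ohling, P., Schn\"orr, C.: Controlled binary assignment flows. arXiv:2611.12668 (2026)

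\bibitem{HS} Hofbauer, J., Sigmund, K.: Evolutionary Games and Population Dynamics. Cambridge University Press (1998)

\bibitem{Loj} {\L}ojasiewicz, S.: Sur les trajectoires du gradient d'une fonction analytique. In: Seminari di Geometria 1982--1983, pp. 115--117. Universit\`a di Bologna (1984)

\bibitem{LA} Losert, V., Akin, E.: Dynamics of games and genes: discrete versus continuous time. J. Math. Biol. \textbf{17}, 241--251 (1983)

\bibitem{PP} Panageas, I., Piliouras, G.: Average case performance of replicator dynamics in potential games via computing regions of attraction. arXiv:1403.3885 (2014)

\bibitem{SS} Savarino, F., Schn\"orr, C.: Continuous-domain assignment flows. European J. Appl. Math. \textbf{32}(3), 570--597 (2021)

\bibitem{Teschl} Teschl, G.: Ordinary Differential Equations and Dynamical Systems. American Mathematical Society (2012)

\bibitem{ZSPS} Zeilmann, A., Savarino, F., Petra, S., Schn\"orr, C.: Geometric numerical integration of the assignment flow. Inverse Problems \textbf{36}(3), 034004 (2020)

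\bibitem{ZZS} Zern, A., Zeilmann, A., Schn\"orr, C.: Assignment flows for data labeling on graphs: convergence and stability. Information Geometry \textbf{5}, 355--404 (2022). arXiv:2002.11571

\end{thebibliography}
\end{document}
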